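\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Pc}{\mathrm{Pc}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\inv}{^{-1}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}

\begin{document}
\title[The profinite isomorphism problem for Coxeter groups]{On finite quotients of Coxeter groups and the profinite isomorphism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
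We give an algorithm deciding whether two finitely generated Coxeter groups have the same finite quotients, provided one of them has no irreducible affine parabolic subgroup of rank at least $3$. For such a group $W$, there are only finitely many Coxeter groups with the same finite quotients, and they can be listed effectively. The main tool is a local--global principle: every homomorphism from a Coxeter group to the profinite completion of $W$ is a limit of homomorphisms to $W$.
\end{abstract}
\maketitle

\section{Introduction}
Two finitely generated groups are called \textbf{profinitely isomorphic} if they have the same finite quotients. By \cite{DFPR}, this happens exactly when their profinite completions are isomorphic. The \textbf{profinite isomorphism problem} for a class of finitely presented groups asks for an algorithm deciding this relation. A negative answer always has a finite witness, namely a finite quotient of one group but not of the other. A positive answer need not have one: Bridson and Wilton \cite{BW} proved that the problem is unsolvable for finitely presented residually finite groups.

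This paper is concerned with Coxeter groups. A \textbf{Coxeter group} $W$ is given by a finite generating set $S$ and relations $(st)^{m_{st}}=1$, where $m_{ss}=1$ and $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for $s\neq t$. Its \textbf{diagram} is the graph on $S$ in which distinct $s,t$ are adjacent when $m_{st}<\infty$. Following \cite{HMV}, we call $W$ \textbf{affine-free} if no subset of $S$ of size at least $3$ generates an irreducible affine Coxeter group. These are exactly the Coxeter groups acting cocompactly on their Niblo--Reeves cube complexes \cite{CMu}. They include all right-angled and all word hyperbolic Coxeter groups.

Caprace and Minasyan \cite{CMi} showed that finite quotients detect conjugacy in even affine-free Coxeter groups. Later work asked how much of the group itself they detect. Right-angled Coxeter groups are determined by their finite quotients among Coxeter groups (Kropholler and Wilkes \cite{KW}; Corson, Hughes, M\"oller and Varghese \cite{CHMV}). Hughes, M\"oller and Varghese \cite{HMV} proved the same for several further families, and obtained finiteness results for others, such as odd groups and groups of extra large type. The ordinary isomorphism problem for Coxeter groups was recently solved by Fioravanti \cite{Fi}. Its profinite counterpart is the following.

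\begin{question}\label{q}
Can one decide from the Coxeter matrices whether two Coxeter groups have the same finite quotients?
\end{question}

Our main result answers this as soon as one of the groups is affine-free.

\begin{thm}\label{thm:main}
There is an algorithm which, given two Coxeter groups of which at least one is affine-free, decides whether they are profinitely isomorphic.
\end{thm}

We do not settle Question~\ref{q} when neither group is affine-free.

The algorithm does not look for an isomorphism between the two groups. It looks for a pair of \emph{certificates}, defined in Section~\ref{sec:cert}. Roughly speaking, they show that the groups are assembled from the same rigid parts, and differ only in how certain centralisers are glued together along finite subgroups. We prove that such a pair exists if and only if the groups are profinitely isomorphic.

\begin{cor}\label{cor:genus}
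Let $W$ be an affine-free Coxeter group. Only finitely many Coxeter matrices define groups profinitely isomorphic to $W$, and their list can be computed from the matrix of $W$.
\end{cor}

Together with \cite{Fi}, this allows one to decide whether $W$ is determined by its finite quotients among Coxeter groups.

To pass from profinite to discrete data we use the following local--global principle.

\begin{thm}\label{thm:LG}
Let $W$ be an affine-free Coxeter group and let $H$ be any Coxeter group. Every homomorphism $H\to\wh W$ is a pointwise limit of homomorphisms $H\to W$.
\end{thm}

Its proof has two ingredients. One is the description of torsion in profinite completions due to Boggi and Zalesskii \cite{BZ}. The other is an extension to right angled Artin groups of a theorem of Ash \cite{Ash} and Herwig--Lascar \cite{HL} on free groups (Proposition~\ref{prop:raag}). For systems of equations forming a single cycle, this extension is a case of Shepherd's product separability theorem \cite{Sh2}.

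When the diagram cannot be disconnected, the argument gives a rigidity statement, similar in form to Xu's theorem \cite{Xu} on lattices in $\mathrm{PSL}_2(\mathbb C)$.

\begin{cor}\label{cor:rigid}
Let $W$ be an affine-free Coxeter group with all $m_{st}$ finite, and let $W'$ be any Coxeter group. Every isomorphism $\wh W\to\wh{W'}$ is conjugate to one induced by an isomorphism $W\to W'$. Moreover $\Out(\wh W)\cong\Out(W)$.
\end{cor}

\section{Coset equations in right angled Artin groups}
Throughout, a bar denotes closure in the profinite completion. We often use that a closed subgroup of a profinite group is not conjugate to a proper subgroup of itself.

A \textbf{coset system} over a group $G$ consists of finitely many unknowns $x_v$ and finitely many conditions $x_u\inv x_v\in gZh$, where $g,h\in G$ and $Z\leqslant G$. A \textbf{profinite solution} is a family in $\wh G$ satisfying the conditions $x_u\inv x_v\in g\ol Zh$. A collection of subgroups has the \textbf{approximation property} if, whenever all the $Z$ belong to it, every profinite solution is a limit of solutions in $G$.

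\begin{thm}[Herwig--Lascar]\label{thm:HL}
The finitely generated subgroups of a free group of finite rank have the approximation property.
\end{thm}

Indeed, \cite[Thm.~3.3]{HL} states that a finite system of equations $xZ=ygZ$ and $xZ=gZ$ with no solution still has none after each $Z$ is replaced by a suitable finite index overgroup. Equations of the second kind allow us to prescribe the unknowns modulo any finite index normal subgroup. See \cite{ABO} for the equivalence with Ash's theorem.

Let $A$ be the right angled Artin group defined by a graph with finite vertex set $\cC$. For $L\subseteq\cC$ put $A_L=\gen L$.

\begin{prop}\label{prop:raag}
The subgroups $A_L$ have the approximation property.
\end{prop}

\begin{proof}
After adding unknowns, we may assume that each condition $e$ reads either $x_u\inv x_v\in A_L$, or $x_u\inv x_v=c'$ with $c'\in\cC$. In the second case put $L=\{c'\}$. Here $u$, $v$ and $L$ depend on $e$. Fix a profinite solution and a finite quotient $q\colon\wh A\to Q$. We find a solution in $A$ with the same image in $Q$, by induction on $|\cC|$.

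Choose $c\in\cC$. Let $A'=A_{\cC\setminus\{c\}}$, and let $C$ be the subgroup generated by the neighbours of $c$. Write $x_v=k_va_v$, where $a_v\in\wh{A'}$ is the image of $x_v$ under the retraction killing $c$. The $a_v$ solve the system over $A'$ obtained by deleting $c$.

Let $B=\wh{A'}/\ol C$, and define $\beta\colon B\to Q$ by $\beta(a\ol C)=q(aca\inv)$. For a condition $e$, let $B_e$ be the image of $a_u\ol{A_{L\setminus\{c\}}}$ in $B$ if $c\in L$, and let $B_e=\varnothing$ otherwise. For an open normal subgroup $U\leqslant\ker q$ of $\wh{A'}$, consider the finite set $B_0=U\backslash B$. Finitely many closed subsets of $B$ with empty intersection have images with empty intersection once $U$ is small. We apply this to the $B_e$ and the fibres of $\beta$. Thus we can choose $U$ so that for every $b\in B_0$ there is $\tilde b\in B$ with $\beta(\tilde b)=\beta(b)$ which lies in each $B_e$ whose image contains $b$.

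Let $F$ be the free group on $B_0$. Sending $c$ to the base point defines a homomorphism $A\to F\rtimes(\wh{A'}/U)$ through which $q$ factors. Let $\kappa_v\in\wh F$ be the image of $k_v$. Since $k_u\inv k_v=a_u(x_u\inv x_v)a_v\inv$, the element $\kappa_u\inv\kappa_v$ lies in the closure of the subgroup generated by the image of $B_e$. For a condition $x_u\inv x_v=c$, it equals the only letter in that image. By Theorem~\ref{thm:HL}, there are $w_v\in F$ satisfying the same conditions and having the same images in $Q$ as the $\kappa_v$.

Write $\tilde b=y_b\ol C$. Whenever the image of $B_e$ contains $b$, choose
\[z_{b,e}\in y_b\ol C\cap a_u\ol{A_{L\setminus\{c\}}}.\]
The elements $a_v,y_b,z_{b,e}$ form a profinite solution of a coset system over $A'$. By induction there is a solution $a'_v,y'_b,z'_{b,e}$ in $A'$ with the same image in $Q$.

Let $k'_v$ be obtained from $w_v$ by substituting $y'_bc\,y_b'^{-1}$ for each letter $b$, and put $x'_v=k'_va'_v$. Then $q(x'_v)=q(x_v)$, and
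\[x_u'^{-1}x'_v=a_u'^{-1}(k_u'^{-1}k'_v)a'_u\cdot a_u'^{-1}a'_v.\]
Each letter $b$ of $w_u\inv w_v$ has been replaced by $y'_bc\,y_b'^{-1}=z'_{b,e}c\,z_{b,e}'^{-1}$, and $z'_{b,e}\in a'_uA_{L\setminus\{c\}}$. Hence the $x'_v$ satisfy the condition $e$.
\end{proof}

\section{Parabolic subgroups and the Niblo--Reeves complex}
Let $W$ be a Coxeter group with generating set $S$, and let $J\subseteq S$. We write $W_J=\gen J$, and call $J$ \textbf{spherical} if $W_J$ is finite. Let $J^\perp$ be the set of elements of $S\setminus J$ commuting with $J$. Let $J^\infty$ be the union of the non-spherical irreducible components of $J$, and put
\[J^*=((J^\infty)^\perp)^\infty.\]
The operation $*$ reverses inclusions and $J^\infty\subseteq J^{**}$. Hence $J^{***}=J^*$.

Conjugates of the $W_J$ are called \textbf{parabolic}. We use the following standard facts freely (see \cite{De} and \cite[\S\S2.1, 3.1]{Kr}).
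\begin{itemize}
\item Every subgroup $X$ lies in a smallest parabolic subgroup $\Pc(X)$, which is finite if $X$ is. A parabolic subgroup contained in $W_J$ is conjugate within $W_J$ to some $W_I$ with $I\subseteq J$.
\item If $J=J^\infty$, then $W_J$ has centraliser $W_{J^\perp}$ and normaliser $W_J\times W_{J^\perp}$. It is conjugate into $W_I$ only if $J\subseteq I$, and it has no non-trivial finite normal subgroup.
\end{itemize}

For $X\leqslant W$, let $X^\infty$ be the product of the infinite irreducible components of $\Pc(X)$. Let $(X^\infty)^\perp$ be its centraliser, and put $X^*=((X^\infty)^\perp)^\infty$. The group $X^\infty$ increases with $X$. It is unchanged on passing to a finite index subgroup: if $X_0\lhd X$ has finite index, then $X$ normalises $X_0^\infty$ and has finite projection to $(X_0^\infty)^\perp$.

For the rest of this section and the next, $W$ is affine-free.

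\begin{lem}\label{lem:comm}
If $X\leqslant W$ is generated by involutions and $Y\leqslant W$ centralises $X$, then $Y^\infty\leqslant X^*$.
\end{lem}

\begin{proof}
As $Y$ normalises $X^\infty$, it suffices to show that its projection $Y_P$ to each irreducible component $P$ of $X^\infty$ is finite. The projection $X_P$ of $X$ has parabolic closure $P$. By \cite[Cor.~2.17]{CMa}, every subgroup contains an element whose parabolic closure has finite index in that of the subgroup. So some $x\in X_P$ has $\Pc(x)=P$.

For every $m\geq1$ we have $\Pc(x^m)=P$, so $\gen{x^m}$ has finite index in $C_P(x^m)$. This is clear if $P$ is infinite dihedral, and follows from \cite[6.3.10]{Kr} otherwise. If $Y_P$ were infinite, it would contain some $x^m$. Then $X_P$ would lie in the centre-by-finite group $C_P(x^m)$. Being generated by involutions, it would be finite, a contradiction.
\end{proof}

The group $W$ acts properly and cocompactly on its Niblo--Reeves complex $\cX$, which is a locally finite CAT(0) cube complex \cite{NR,CMu}. Its hyperplanes correspond to the reflections, and the stabiliser of a hyperplane is the centraliser of its reflection. Two hyperplanes cross exactly when their reflections generate a finite group. There is a base vertex $p_0$ such that the hyperplanes separating $p_0$ from $wp_0$ are the walls separating $1$ from $w$.

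Haglund and Wise \cite{HW2} proved that $N\backslash\cX$ is special for some torsion-free normal subgroup $N$ of finite index. Centralisers are separable in $W$, so after shrinking $N$ we may assume that distinct $N$-translates of a hyperplane have disjoint carriers. Parabolic subgroups are separable too, being stabilisers of vectors in the dual of the geometric representation. So we may also assume that
\begin{equation}\label{eq:sep}
s\notin W_IN\quad\text{whenever } I\subseteq S\text{ and }s\in S\setminus I.
\end{equation}

Call the $N$-orbits of hyperplanes \textbf{colours}. Two colours are adjacent if some hyperplanes of these colours cross. Let $A$ be the right angled Artin group defined by this graph on the set $\cC$ of colours. Each vertex of $\cX$ lies on at most one edge of each colour, and two edges at a vertex with adjacent colours span a square.

Hence $A$ acts on the right on the vertices of $\cX$, commuting with $N$: a colour $c$ moves a vertex across its edge of colour $c$ if there is one, and fixes it otherwise. This is a form of the canonical completion of \cite{HW1}; compare \cite{Sh1}.

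Fix an $N$-invariant co-orientation of the hyperplanes. An edge path from $p$ to $p'$ then spells an element $\lambda(p,p')\in A$, which depends only on the endpoints and satisfies $p\cdot\lambda(p,p')=p'$. Let $A_1$ be the finite index subgroup of those $a\in A$ with $p_0\cdot a\in Np_0$. The formulae
\[\iota(n)=\lambda(p_0,np_0),\qquad r(a)p_0=p_0\cdot a\]
define homomorphisms $\iota\colon N\to A_1$ and $r\colon A_1\to N$ with $r\iota=\mathrm{id}$.

For a finite parabolic subgroup $F$, let $\cY(F)$ be the intersection of the carriers of the hyperplanes of all reflections in $F$. It is convex and non-empty, as these hyperplanes pairwise cross. Let $L(F)$ be the set of colours adjacent to the colours of all these hyperplanes.

\begin{lem}\label{lem:residue}
Let $Z$ be a parabolic subgroup, or the centraliser or normaliser of a finite subgroup. Then there are a vertex $p$ and a set $L\subseteq\cC$ such that
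\[Z\cap N=\{n\in N\mid np\in p\cdot A_L\}.\]
If $Z=C_W(F)$ with $F$ finite parabolic, one can take $L=L(F)$ and any vertex $p$ of $\cY(F)$, and then $p\cdot A_L\subseteq\cY(F)$.
\end{lem}

\begin{proof}
An element of $N$ normalising a finite subgroup normalises its parabolic closure $F$. It centralises $F$, because $N\cap F=\{1\}$. So for centralisers and normalisers it is enough to prove the last sentence.

Moving from $p$ along colours in $L(F)$ keeps us in the carrier of each hyperplane $h$ of $F$. If $np$ is reached in this way, then $h$ and $nh$ have the same colour and are both adjacent to $np$. Thus $nh=h$ for all such $h$, and $n$ centralises $F$. Conversely, if $n\in N$ centralises $F$, then it preserves each $h$ and its two sides. A geodesic from $p$ to $np$ then lies in $\cY(F)$ and only uses colours in $L(F)$.

For $Z=W_I$, take $p=p_0$ and let $L$ be the set of colours of the reflections in $W_I$. If $n\in W_I\cap N$, then $np_0\in p_0\cdot A_L$. Conversely, if $np_0\in p_0\cdot A_L$, then all reflections whose walls separate $1$ from $n$ lie in $W_IN$. By \eqref{eq:sep}, a reduced word for $n$ cannot have a first letter outside $I$, so $n\in W_I$. Conjugates of $W_I$ are handled by translating.
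\end{proof}

\begin{prop}\label{prop:approx}
The subgroups $Z$ of Lemma~\ref{lem:residue} have the approximation property. Each of them is virtually of type FP, is good in the sense of Serre, and satisfies $\ol Z\cong\wh Z$.
\end{prop}

\begin{proof}
Take $p$ and $L$ as in the lemma. Put $\alpha=\lambda(p_0,p)$ and $A_Z=\alpha A_L\alpha\inv$. The definitions give
\[\iota(Z\cap N)\leqslant A_Z,\qquad r(A_Z\cap A_1)\leqslant Z\cap N.\]
Since $A_Z$ is a retract of $A$, the group $\iota(Z\cap N)$ is a retract of a finite index subgroup of $A$. This yields the second sentence; for goodness see \cite[\S3]{MZ}.

Given a profinite solution of a coset system, write $x_v=n_v\gamma_v$ with $n_v\in\ol N$ and $\gamma_v\in W$. Our collection of subgroups is closed under conjugation, so the conditions become $n_u\inv n_v\in\ol{(Z\cap N)}\,n$ with $n\in N$. The elements $\iota(n_v)$ satisfy the conditions $\iota(n_u)\inv\iota(n_v)\in\ol{A_Z}\,\iota(n)$. By Proposition~\ref{prop:raag} they are limits of solutions in $A$, which eventually lie in $A_1$. Applying $r$ gives solutions in $N$ converging to $(n_v)$.
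\end{proof}

\section{The local--global principle}
We use \cite[Cor.~D]{BZ}. It concerns a group $G$ in which the normaliser of every finite solvable subgroup is residually finite, good and of finite virtual cohomological type, with closure equal to its own profinite completion. The conclusions are:
\begin{itemize}
\item every finite solvable subgroup of $\wh G$ is conjugate into $G$;
\item torsion elements of $G$ which are conjugate in $\wh G$ are conjugate in $G$;
\item $C_{\wh G}(F)=\ol{C_G(F)}$ for every finite $F\leqslant G$.
\end{itemize}
By Proposition~\ref{prop:approx} this applies to $W$ and to each $W_I$. We shall prove Theorem~\ref{thm:LG} in a relative form.

\begin{thm}\label{thm:LGrel}
Let $H$ be a Coxeter group and let $\varphi\colon H\to\wh W$ be a homomorphism. Then $\varphi$ is a limit of homomorphisms $f_k\colon H\to W$.

Suppose moreover that we are given finitely many inclusions $\varphi(H_J)\leqslant y\ol{W_I}y\inv$, where $H_J$ and $W_I$ are standard parabolic subgroups and $y\in\wh W$. Then we can arrange that each of them is approximated by inclusions $f_k(H_J)\leqslant y_kW_Iy_k\inv$ with $y_k\in W$ and $y_k\to y$.
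\end{thm}

\begin{proof}
For each generator $s$ of $H$ write $\varphi(s)=y_st_sy_s\inv$ with $t_s\in W$. For each pair $e$ of adjacent generators write $\varphi|_{H_e}=y_e\psi_e(\cdot)y_e\inv$ with $\psi_e\colon H_e\to W$. For each given inclusion and each $s\in J$, write $\varphi(s)=ztz\inv$ with $t\in W_I$ and $y\inv z\in\ol{W_I}$.

We have obtained finitely many equations $ztz\inv=y_st_sy_s\inv$ with $t\in W$, including those with $z=y_e$ and $t=\psi_e(s)$. In each of them $t_s=gtg\inv$ for some $g\in W$, and the equation is equivalent to
\[y_s\inv z\in C_{\wh W}(t_s)g=\ol{C_W(t_s)}\,g.\]
Together with the conditions $y\inv z\in\ol{W_I}$, these form a coset system. By Proposition~\ref{prop:approx} our solution is a limit of solutions in $W$. For any such solution, marked by primes, the assignment $s\mapsto y'_st_sy_s'^{-1}$ agrees with a conjugate of $\psi_e$ on each pair $e$. It therefore defines a homomorphism $H\to W$, and this satisfies the required inclusions.
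\end{proof}

\begin{cor}\label{cor:conj}
\begin{enumerate}[(i)]
\item If $W_J$ is conjugate into $\ol{W_I}$ in $\wh W$, then it is conjugate into $W_I$ in $W$.
\item Two homomorphisms from a Coxeter group to $W$ which are conjugate in $\wh W$ are conjugate in $W$.
\item If such homomorphisms $f_k$ lie in finitely many conjugacy classes and converge to a homomorphism $f$ with values in $W$, then $f_k$ is conjugate to $f$ for large $k$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i) and (ii), argue as above with all the $y_s$ replaced by a single unknown. For (iii), compactness shows that any class containing infinitely many $f_k$ is conjugate to $f$ in $\wh W$, and (ii) applies.
\end{proof}

A \textbf{separation} of a Coxeter generating set is a partition $(S_-,E,S_+)$ with $S_\pm$ non-empty and no edge of the diagram between $S_-$ and $S_+$. It \textbf{cuts} a subset which meets both $S_-$ and $S_+$. The next lemma is a combinatorial version of the usual passage from infinitely many homomorphisms to a splitting.

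\begin{lem}\label{lem:bounded}
Let $H$ be a Coxeter group and let $J$ be a subset of its generating set. There are finitely many conjugacy classes of homomorphisms $H_J\to W$ with the following property.

If $f\colon H\to W$ is a homomorphism and $f|_{H_J}$ lies in none of them, then there are a separation $(S_-,E,S_+)$ cutting $J$ and an element $n\in W$ of infinite order, such that $f(H_E)$ centralises $n$ and no generator $s\notin E$ has $f(s)$ commuting with a non-trivial power of $n$.
\end{lem}

\begin{proof}
Put $F_s=\Pc(f(s))$ and $\cY_s=\cY(F_s)$. If $s,t$ are adjacent, then $\cY_s$ and $\cY_t$ intersect, since both contain $\cY(\Pc(f(s),f(t)))$. If the $\cY_s$ with $s\in J$ are pairwise at bounded distance, the Helly property gives a vertex at bounded distance from all of them. By cocompactness this leaves finitely many conjugacy classes for $f|_{H_J}$.

So suppose that $\cY_a$ and $\cY_b$ are very far apart, with $a,b\in J$. Each hyperplane separating them defines a separation cutting $J$: we put $s$ in $E$ if the hyperplane crosses $\cY_s$, and otherwise in $S_-$ or $S_+$ according to the side containing $\cY_s$. As $\cX$ has finite dimension, two of these hyperplanes define the same separation and have carriers $\cZ,\cZ'$ far apart.

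Let $x_0,\dots,x_\ell$ be a shortest path from $\cZ$ to $\cZ'$. The set $\mathcal H$ of hyperplanes it crosses consists of those separating $\cZ$ from $\cZ'$. All of them define the same separation. If $\ell$ is large, some $n\in N$ maps an oriented edge $(x_i,x_{i+1})$ to $(x_j,x_{j+1})$ with $i<j$. Then $n$ maps a half-space bounded by some $h\in\mathcal H$ properly into itself. Consequently every non-empty set invariant under a non-trivial power of $n$ meets both sides of $h$. If $f(s)$ commutes with such a power, then $\cY_s$ is such a set, so $s\in E$.

Conversely, let $s\in E$. Then $\cY_s$ meets $\cZ$ and $\cZ'$. Projecting a vertex of $\cY_s\cap\cZ$ to $\cZ'$ and back gives vertices $y\in\cY_s\cap\cZ$ and $y'\in\cY_s\cap\cZ'$ separated exactly by $\mathcal H$. A hyperplane separating $x_0$ from $y$ also separates $x_\ell$ from $y'$, so it crosses every member of $\mathcal H$. Thus $u=\lambda(x_0,y)$ commutes with the colours of $\mathcal H$. With $w_i=\lambda(x_0,x_i)$ we get $y\cdot w_i=x_i\cdot u$, and hence $n(y\cdot w_i)=y\cdot w_j$.

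Each hyperplane of $F_s$ crosses $\cZ$, so it is not in $\mathcal H$. The members of $\mathcal H$ cross $\cY_s$, so their colours lie in $L(F_s)$. By Lemma~\ref{lem:residue}, $n$ centralises $F_s$.
\end{proof}

\begin{cor}\label{cor:aff}
A Coxeter group profinitely isomorphic to an affine-free one is affine-free.
\end{cor}

\begin{proof}
Otherwise some irreducible affine Coxeter group $H$ of rank at least $3$ embeds in $\wh W$. Its generating set has no separation, so by Lemma~\ref{lem:bounded} there are finitely many conjugacy classes of homomorphisms $H\to W$. By Theorem~\ref{thm:LG} and compactness, the embedding is conjugate to an embedding $f\colon H\to W$.

Now compose $f$ with the endomorphisms of $H$ that multiply the translation lattice by $m=1,2,\dots$. Two of these compositions are conjugate. So an element of infinite order in $W$ has two distinct positive powers that are conjugate. This is impossible, as its translation length in $\cX$ is positive.
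\end{proof}

\section{Separations of the Coxeter diagram}
In this section and the next, $W$ is an arbitrary Coxeter group. A \textbf{type} is a non-empty set $D\subseteq S$ with $D=D^{**}$. We put $K(D)=(D^*)^\perp$. Then
\[K(D)=D\sqcup F,\qquad D^\perp=D^*\sqcup F\]
for one and the same spherical set $F$, which commutes with $D$ and $D^*$.

A \textbf{$D$-set} is the union of $D^\perp$ and a spherical subset of $D$. A \textbf{$D$-separation} is a separation whose middle part is a $D$-set. We say that $D$ \textbf{cuts} $J$ if some $D$-separation does. We call $J$ \textbf{closed} if it contains every type that cuts it.

\begin{lem}\label{lem:types}
Let $D,D_1$ be types.
\begin{enumerate}[(i)]
\item If $E\subseteq S$ satisfies $E^*=D$ and $D^\perp\subseteq E$, then $E$ is a $D$-set.
\item If $D_1$ cuts $K(D)$, then $D_1\subseteq D$. In particular $K(D)$ is closed.
\item If $D_1$ cuts a $D$-set, then $D\subseteq D_1^\perp$. In particular $D$ cuts no $D$-set.
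\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $E\subseteq E^\infty\cup(E^\infty)^\perp\subseteq D\cup D^\perp$. The set $E\cap D$ lies in the spherical set $E\setminus E^\infty$.

(ii) The elements of $D^*$ are adjacent to all of $K(D)$, so they lie in the middle part of the separation. Hence $D^*\subseteq D_1^\perp$, and $D_1\subseteq D^{**}=D$.

(iii) Two non-adjacent elements of a $D$-set both lie in $D^\perp$. So $D$ lies in the middle part, and therefore in $D_1^\perp$.
\end{proof}

A \textbf{tree decomposition} of $J\subseteq S$ is a finite tree with a subset $J_v\subseteq J$ attached to each vertex. We require that each element of $J$ lies in the sets of a non-empty subtree, and that adjacent elements lie in a common set. The \textbf{edge sets} are the intersections of neighbouring sets. Then $W_J$ is the fundamental group of the corresponding tree of parabolic subgroups; these are the visual splittings of Mihalik and Tschantz \cite{MT}.

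For each type $D$, fix a tree decomposition $\cT_D=(S_v)$ of $S$ whose edge sets are $D$-sets, and in which no $S_v$ is cut by $D$. To construct it, start with a single vertex. As long as some $S_v$ is cut by a $D$-separation $(S_-,E,S_+)$, replace it by $S_v\cap(S_-\cup E)$ and $S_v\cap(S_+\cup E)$. By Lemma~\ref{lem:types}(iii), each edge set at $v$ lies in one of these two sets. The process stops, since each step separates a new pair of generators.

Every subset not cut by $D$ lies in some $S_v$. The maximal subsets of $J$ not cut by $D$ are its \textbf{$D$-pieces}. They are the vertex sets of the tree decomposition of $J$ obtained from $(J\cap S_v)$ by collapsing edges as long as the set at one end is contained in the set at the other.

\begin{lem}\label{lem:closed}
Let $J$ be closed, and let $D$ be maximal among the types cutting $J$. Then every $D$-piece $J_v$ of $J$ is closed.
\end{lem}

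\begin{proof}
Let $(R_-,E_1,R_+)$ be a $D_1$-separation cutting $J_v$, and suppose that $D_1\not\subseteq J_v$. We have $D_1\subseteq J$ and $D_1\neq D$. So $D\not\subseteq D_1$ by maximality, and $D$ does not cut $D_1$ by Lemma~\ref{lem:types}(ii). On the other hand, some $D$-separation $(S_-,E,S_+)$ cuts $J_v\cup D_1$. We may assume that $D_1$ meets $S_-$ and that $J_v\subseteq S_+\cup E$.

Then $D_1\cup D_1^\perp$ misses $S_+$, and hence so does $E_1$. Since $D_1\not\subseteq D^\perp$, Lemma~\ref{lem:types}(iii) allows us to assume that $E$ misses $R_+$. Put $C=S_+\cap R_+$ and $E_2=E\cap E_1$. All neighbours of $C$ outside $C$ lie in $E_2$. The set $J_v$ meets $R_+$, necessarily in $C$. It also meets $R_-$, which is disjoint from $C\cup E_2$.

Thus a separation with middle part $E_2$ cuts $J_v$. The type $D_2=E_2^*$ contains $D$ and $D_1$, so $D_2^\perp\subseteq E_2$, and $E_2$ is a $D_2$-set. By maximality $D_2=D$. But $D$ does not cut $J_v$, a contradiction.
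\end{proof}

\section{A criterion for profinite isomorphism}\label{sec:cert}
Let $\Sigma$ be a finitely generated group. Let $G$ be the fundamental group of a finite tree of groups $\Delta$ whose vertex groups $\Sigma_v$ are subgroups of $\Sigma$, with each edge group $G_{uv}$ contained in $\Sigma_u\cap\Sigma_v$. We say that $\Sigma$ is a \textbf{regluing} of $G$ if the following hold:
\begin{itemize}
\item $\Sigma$ is the fundamental group of a tree of groups $\Delta'$ on the same vertex set, whose vertex groups are conjugate to the $\Sigma_v$;
\item there is a homomorphism $\rho\colon\Sigma\to G$ whose restriction to each $\Sigma_v$ is conjugate to the inclusion.
\end{itemize}
The following counting argument is in the spirit of Gasch\"utz's lemma on lifting generators.

\begin{lem}\label{lem:reglue}
If $\Sigma$ is a regluing of $G$, then there are $x_v\in\wh\Sigma$ such that $x_u\inv x_v$ centralises $G_{uv}$ for each edge $uv$ of $\Delta$, and the groups $x_v\Sigma_vx_v\inv$ generate a dense subgroup of $\wh\Sigma$.
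\end{lem}

\begin{proof}
Let $\pi\colon G\to\Sigma$ be the natural map. Let $Q$ be a finite group, and let $\kappa=(\kappa_v)$ be a family of conjugacy classes of homomorphisms $\Sigma_v\to Q$. Denote by $n(\kappa)$ and $n'(\kappa)$ the numbers of homomorphisms from $G$ and from $\Sigma$ to $Q$ that restrict to $\kappa$. We claim that they are equal.

Composing with $\pi$ and $\rho$ shows that they vanish simultaneously. If they do not vanish, induction on the tree gives
\[n(\kappa)=\prod_v|\kappa_v|\Big/\prod_{e\in\Delta}|\kappa_e|,\qquad n'(\kappa)=\prod_v|\kappa_v|\Big/\prod_{e'\in\Delta'}|\kappa_{e'}|,\]
where $\kappa_e$ and $\kappa_{e'}$ are the induced classes on the edge groups.

Let $e=uv$ be an edge of $\Delta$. In the Bass--Serre tree of $\Delta'$, the group $\pi(G_e)$ fixes vertices lying over $u$ and over $v$. So it is conjugate into the group of every edge $e'$ on the path from $u$ to $v$ in $\Delta'$, and $|\kappa_e|\leq|\kappa_{e'}|$ for these edges. The paths associated with $m$ edges of $\Delta$ together contain at least $m$ edges. By Hall's marriage theorem, there is a bijection $e\mapsto e'$ with $e'$ on the path associated with $e$. Hence $n(\kappa)\geq n'(\kappa)$. The same argument with $\rho$ gives the reverse inequality.

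By induction on $|Q|$, the numbers of \emph{surjective} homomorphisms restricting to $\kappa$ also agree. Now let $Q$ be a finite quotient of $\Sigma$, and let $\kappa$ come from the quotient map. We obtain a surjection $G\to Q$ which is conjugate to the quotient map on each $\Sigma_v$. The conjugating elements satisfy the conclusion of the lemma in $Q$. The result follows by compactness.
\end{proof}

Let $W'$ be another Coxeter group. A \textbf{certificate} from $W$ to $W'$ consists of a homomorphism $f\colon W\to W'$ and a parabolic subgroup $\Lambda(D)\leqslant W'$ for each type $D\subseteq S$, subject to three conditions.
\begin{enumerate}[(C1)]
\item $\Lambda(D)$ commutes with $f(W_{D^\perp})$, and with $\Lambda(D_1)$ whenever $D_1\subseteq D^\perp$.
\item $f(W)$ and the groups $\Lambda(D)$ generate $W'$.
\item Let $D$ be a type. Let $(K_v)$ be the tree decomposition of $K=K(D)$ into $D$-pieces, with edge sets $K_e$. Put
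\begin{align*}
\Sigma&=\gen{f(W_K),\ \Lambda(D_1)\mid D_1\subseteq D},\\
\Sigma_v&=\gen{f(W_{K_v}),\ \Lambda(D_1)\mid D_1\subsetneq D,\ D_1\subseteq K_v}.
\end{align*}
Let $G$ be the fundamental group of the tree of groups with vertex groups $\Sigma_v$ and edge groups $f(W_{K_e})$. Then $\Sigma$ is parabolic and is a regluing of $G$, by means of a tree decomposition of a Coxeter generating set of $\Sigma$ conjugate into that of $W'$.
\end{enumerate}

In (C3) the groups $\Sigma$, $\Sigma_v$ and $G$ have explicit finite presentations. Once conjugators, the maps $\rho$, and expressions for the relevant generators are supplied, all the conditions amount to finitely many equalities of words in finitely presented groups. So the existence of a certificate can be confirmed by a search.

\begin{prop}\label{prop:suff}
If there is a certificate from $W$ to $W'$, then $\wh W$ surjects onto $\wh{W'}$.
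\end{prop}

\begin{proof}
List the types as $D_1,\dots,D_m$ so that $D_i\subseteq D_j$ implies $i\leq j$. By descending induction on $j$, we construct a homomorphism $\psi\colon W\to\wh{W'}$ and subgroups $\Lambda_i\leqslant\wh{W'}$, for $i\leq j$, such that:
\begin{enumerate}[(a)]
\item they satisfy (C1);
\item $\psi(W)$ and the $\Lambda_i$ generate a dense subgroup;
\item for each $i\leq j$, the restriction of $\psi$ to $W_{K(D_i)}$ and the groups $\Lambda_h$ with $D_h\subseteq D_i$ are simultaneously conjugate to the data of the certificate.
\end{enumerate}
The certificate gives the case $j=m$, and the case $j=0$ is the proposition.

Let $D=D_j$ and $K=K(D)$. After a conjugation, the data in (c) for $i=j$ are those of the certificate. Let $x_v\in\ol\Sigma$ be given by (C3) and Lemma~\ref{lem:reglue}. Extend this family to all vertices of $\cT_D$, making it constant along the collapsed edges.

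By (a), $\Sigma$ centralises $\psi(W_{D^*})$ and every $\Lambda_i$ with $D_i\subseteq D^*$. The edge set of an uncollapsed edge $e$ of $\cT_D$ is $D^*\cup K_e$. Hence the formula
\[\psi'(s)=x_v\psi(s)x_v\inv\qquad(s\in S_v)\]
defines a homomorphism $\psi'\colon W\to\wh{W'}$.

Let $i<j$. By Lemma~\ref{lem:types}(ii), $K(D_i)$ lies in some $S_v$. Put $\Lambda'_i=x_v\Lambda_ix_v\inv$. There are two cases.
\begin{itemize}
\item If $D_i\subseteq D^*$, then all the $x_u$ centralise $\Lambda_i$, so $\Lambda'_i=\Lambda_i$.
\item Otherwise $D_i$ lies in no edge set, so $S_v$ is the only vertex set containing it. For $s\in D_i^\perp$, the set $D_i\cup\{s\}$ is not cut by $D$, so it lies in $S_v$. Thus $D_i^\perp\subseteq S_v$.
\end{itemize}
In both cases $\Lambda'_i$ does not depend on the choice of a vertex set containing $D_i$, and conditions (a) and (c) persist.

Finally, the closed subgroup generated by $\psi'(W)$ and the $\Lambda'_i$ with $i<j$ contains all the groups $x_v\Sigma_vx_v\inv$ from (C3). Hence it contains $\ol\Sigma$. So it contains $\Lambda_j$ and all the $x_v$, and therefore $\psi(W)$ and all the $\Lambda_i$. This proves (b).
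\end{proof}

\section{Isomorphisms of profinite completions}
Let $W$ and $W'$ be affine-free, with generating sets $S$ and $S'$. Let $\varphi\colon\wh W\to\wh{W'}$ be an isomorphism. Our aim is to construct a certificate from $W$ to $W'$.

By Theorem~\ref{thm:LG} there are homomorphisms $f_k\colon W\to W'$ and $g_k\colon W'\to W$ converging to $\varphi$ and $\varphi\inv$. We pass to subsequences without comment. In particular, we assume that the conjugacy class of $\Pc(f_k(W_J))$ is independent of $k$ for each $J\subseteq S$, and likewise for $g_k$. We also allow ourselves to conjugate $f_k$ by elements $y_k\in W'$, which replaces $\varphi$ by its conjugate under $\lim y_k$. Put
\[\Lambda_k(J)=f_k(W_J)^\infty=f_k(W_{J^\infty})^\infty.\]

\begin{lem}\label{lem:match}
There is an order isomorphism $D\mapsto D'$ from the types of $S$ to those of $S'$, inverse to the one associated with $\varphi\inv$, such that for all $k$:
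\begin{enumerate}[(i)]
\item $\Lambda_k(D)$ is conjugate to $W'_{D'}$;
\item $\Lambda_k(J^*)=\Lambda_k(J)^*$ for every $J\subseteq S$;
\item $f_k(W_{D^\perp})\leqslant\Lambda_k(D)^\perp$ for every type $D$.
\end{enumerate}
\end{lem}

\begin{proof}
For $J=J^\infty$, let $J^f\subseteq S'$ be the set such that $\Lambda_k(J)$ is conjugate to $W'_{J^f}$. Define $I^g$ similarly for $I=I^\infty\subseteq S'$. Both operations preserve inclusions.

Lemma~\ref{lem:comm} gives $\Lambda_k(J^*)\leqslant\Lambda_k(J)^*$. Hence $(J^*)^f\subseteq(J^f)^*$, and similarly for $g$. Next, the groups $g_kf_k(W_J)$ are conjugate into a fixed $W_{J_1}$ with $J_1^\infty=J^{fg}$. As $g_kf_k\to\mathrm{id}$, Corollary~\ref{cor:conj}(i) shows that $J\subseteq J^{fg}$. Therefore
\[J^*\subseteq(J^*)^{fg}\subseteq((J^f)^*)^g\subseteq(J^{fg})^*\subseteq J^*,\]
and all these sets are equal. By symmetry $(I^*)^{gf}=I^*$. Applying $f$ to the equality $((J^f)^*)^g=J^*$ gives $(J^f)^*=(J^*)^f$. This proves (i) and (ii), with $D'=D^f$.

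For (iii), we may assume that $\Pc(f_k(W_D))=W'_I$, where $I^\infty=D'$. Some finite index subgroup $Y\leqslant W_D$ is mapped into $W'_{D'}$ by all the $f_k$, so $\varphi(\ol Y)\leqslant\ol{W'_{D'}}$. By symmetry, an open subgroup of $\ol{W'_{D'}}$ is conjugate into $\varphi(\ol{W_D})$. Comparing orders in finite quotients shows that $\varphi(\ol Y)$ is open in $\ol{W'_{D'}}$.

Let $s\in D^\perp$. Then $f_k(s)$ normalises $W'_{D'}$, and its component $t_k\in W'_{D'}$ commutes with $f_k(Y)$. Suppose that $t_k\neq1$ for infinitely many $k$. There are finitely many conjugacy classes of involutions in $W'_{D'}$. Passing to the limit, we find an involution of $W'_{D'}$ which centralises an open subgroup of $\ol{W'_{D'}}$. Its finitely many conjugates generate a finite normal subgroup of $W'_{D'}$, which is impossible.
\end{proof}

\begin{lem}\label{lem:Dset}
Let $E\subseteq S$, and let $P=P^\infty$ be a non-trivial parabolic subgroup of $\Lambda_k(E)^*$. Suppose that $E$ contains every $s\in S$ with $f_k(s)\in P^\perp$. Then $D=E^*$ is a type, $E$ is a $D$-set, and $P\leqslant\Lambda_k(D)$.
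\end{lem}

\begin{proof}
By Lemma~\ref{lem:match}(ii) we have $P\leqslant\Lambda_k(D)$, so $D\neq\varnothing$. By Lemma~\ref{lem:match}(iii), $f_k(W_{D^\perp})\leqslant P^\perp$, so $D^\perp\subseteq E$. Now apply Lemma~\ref{lem:types}(i).
\end{proof}

We shall use this lemma in two situations.

\smallskip
(A) Let $(S_-,E,S_+)$ and $n$ be given by Lemma~\ref{lem:bounded} for $f_k$. By Lemma~\ref{lem:comm}, the hypotheses hold with $P=\gen n^\infty$. So \emph{if no type cuts $J$, the restrictions of the $f_k$ to $W_J$ lie in finitely many conjugacy classes.}

\smallskip
(B) Let $T$ be the Bass--Serre tree of a tree decomposition of $S'$ whose edge sets are $D_1'$-sets. The stabiliser of an edge $\varepsilon$ of $T$ is a conjugate $yW'_{E'}y\inv$ of one of the edge groups. Put $P_\varepsilon=yW'_{D'_1}y\inv$. The stabiliser contains $P_\varepsilon^\perp$ with finite index.

Let $E_\varepsilon$ be the set of $s\in S$ such that $f_k(s)$ fixes $\varepsilon$. Divide the other generators into $S_-$ and $S_+$ according to the side of $\varepsilon$ containing $\Fix(f_k(s))$. No edge of the diagram joins $S_-$ to $S_+$. By Lemma~\ref{lem:Dset}, \emph{$E_\varepsilon$ is a $D$-set for a type $D\supseteq D_1$ with $P_\varepsilon\leqslant\Lambda_k(D)$.}

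\smallskip
We say that $J\subseteq S$ is \textbf{matched} with $J'\subseteq S'$ if each $f_k(W_J)$ is conjugate into $W'_{J'}$, and $\varphi(\ol{W_J})$ is conjugate to $\ol{W'_{J'}}$. In this case $\Pc(f_k(W_J))$ is conjugate to $W'_{J'}$, since otherwise $\ol{W'_{J'}}$ would be conjugate to a proper subgroup of itself.

Clearly $S$ is matched with $S'$. Also $K(D)$ is matched with $K(D')$ for every type $D$. If $D^*=\varnothing$, this is the previous statement. Otherwise it follows by applying Lemma~\ref{lem:match}(iii) to the type $D^*$, and its counterpart for $\varphi\inv$.

\begin{lem}\label{lem:pieces}
Let $J$ be closed and matched with $J'$. Let $D$ be maximal among the types cutting $J$. Conjugate the $f_k$ so that $\Pc(f_k(W_J))=W'_{J'}$ and $\Lambda_k(D)=W'_{D'}$.

Then there are a bijection $J_v\mapsto J'_v$ from the $D$-pieces of $J$ to the $D'$-pieces of $J'$, and elements $x_{k,v}\in W'_{D'}$ converging to some $x_v$, such that
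\[\Pc(f_k(W_{J_v}))=x_{k,v}W'_{J'_v}x_{k,v}\inv,\qquad\varphi(\ol{W_{J_v}})=x_v\ol{W'_{J'_v}}x_v\inv.\]
\end{lem}

\begin{proof}
The normalisation is possible because $D\subseteq J$. It gives $D'\subseteq J'$ and $\varphi(\ol{W_J})=\ol{W'_{J'}}$.

First, no type $D_1'\supsetneq D'$ cuts $J'$. Otherwise $W'_{J'}$, and hence $f_k(W_J)$, would have no fixed point in the Bass--Serre tree of a $D'_1$-separation. Two elements of $J$ would then have disjoint fixed subtrees. By (B), applied to an edge between them, $J$ would be cut by a type containing $D_1$. This contradicts the maximality of $D$.

Now let $T$ be the Bass--Serre tree of $\cT_{D'}$. Let $T_0$ be the union of the $W'_{D'}$-translates of the standard fundamental domain. It is a subtree, invariant under the normaliser of $W'_{D'}$. Its edges are exactly those with $P_\varepsilon=W'_{D'}$.

We claim that $f_k(a)$ fixes a vertex of $T_0$ for each $a\in J$. If not, choose an edge $\varepsilon$ outside $T_0$ between $T_0$ and $\Fix(f_k(a))$. By (B), $E_\varepsilon$ is a $D_2$-set with $D_2\supseteq D$, so some $d\in D$ is not in $E_\varepsilon$. As $f_k(d)$ preserves $T_0$, it fixes a vertex of $T_0$. Thus $a$ and $d$ lie on opposite sides of $\varepsilon$, so $D_2$ cuts $J$, and $D_2=D$. But then $P_\varepsilon\leqslant\Lambda_k(D)=W'_{D'}$, which forces $\varepsilon$ to lie in $T_0$. The claim follows.

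If $a,b$ lie in the same piece $J_v$, then $\Fix(f_k(a))$ and $\Fix(f_k(b))$ intersect. Otherwise (B) and maximality would give a $D$-separation cutting $J_v$. By the Helly property, $f_k(W_{J_v})$ fixes a vertex of $T_0$. Hence it lies in $x_{k,v}W'_{J'_v}x_{k,v}\inv$ for some $x_{k,v}\in W'_{D'}$ and some $D'$-piece $J'_v$ of $J'$. In the limit, $\varphi(\ol{W_{J_v}})\leqslant x_v\ol{W'_{J'_v}}x_v\inv$.

By Theorem~\ref{thm:LGrel} we may choose the $g_k$ so that $g_k(W'_{J'})\leqslant W_J$. Since $D'\subseteq J'$ and no larger type cuts $J'$, the last three paragraphs apply to $\varphi\inv$. So $\varphi\inv$ maps the closure of each $D'$-piece into an $\ol{W_J}$-conjugate of the closure of a $D$-piece.

By Corollary~\ref{cor:conj}(i) applied in $W_J$, going there and back yields a piece $J_u$ such that $W_{J_v}$ is conjugate into $W_{J_u}$ within $W_J$. Then $u=v$. Indeed, otherwise $W_{J_v}$ would fix two vertices of the Bass--Serre tree of $W_J$, and so would be conjugate into a proper parabolic subgroup of itself. The same holds on the side of $J'$. Thus $J_v\mapsto J'_v$ is a bijection, and the inclusions of closures are equalities. In particular $J_v$ is matched with $J'_v$, which gives the first formula.
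\end{proof}

\begin{prop}\label{prop:gen}
Let $J$ be closed and matched with $J'$. Then, for all $k$ in a subsequence,
\[\Pc(f_k(W_J))=\gen{f_k(W_J),\ \Lambda_k(D)\mid D\text{ cuts }J}.\]
If no type cuts $J$, then $\varphi|_{W_J}$ is conjugate to an isomorphism $W_J\to W'_{J'}$.
\end{prop}

\begin{proof}
Suppose first that no type cuts $J$. By (A) we may assume that $f_k|_{W_J}$ is a fixed homomorphism $f\colon W_J\to W'_{J'}$. Then $f=\varphi|_{W_J}$, and $f$ induces an isomorphism of profinite completions. Choose the $g_k$ with $g_k(W'_{J'})\leqslant W_J$.

Apply (A) to the sequence $g_kf_k\to\mathrm{id}$. By Corollary~\ref{cor:conj}(iii), some $g_kf$ is conjugate to the inclusion of $W_J$, and so is an automorphism of $W_J$. Thus $g_k\colon W'_{J'}\to W_J$ induces an isomorphism of profinite completions, and is therefore injective. It follows that $f$ is an isomorphism onto $W'_{J'}$.

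In general we use induction on $|J|$. Since $J$ is closed, the right-hand side is contained in the left-hand side. Let $D$ be maximal among the types cutting $J$, and use the notation of Lemma~\ref{lem:pieces}. The pieces $J_v$ are proper subsets of $J$. They are matched, and they are closed by Lemma~\ref{lem:closed}. By induction the right-hand side contains each $x_{k,v}W'_{J'_v}x_{k,v}\inv$. It also contains $\Lambda_k(D)=W'_{D'}$, and hence the $x_{k,v}$. So it contains all the $W'_{J'_v}$, which generate $W'_{J'}$.
\end{proof}

\begin{prop}\label{prop:nec}
For suitable $k$, the homomorphism $f_k$ and the groups $\Lambda_k(D)$ form a certificate from $W$ to $W'$.
\end{prop}

\begin{proof}
Condition (C1) follows from Lemma~\ref{lem:match}(iii), and (C2) from Proposition~\ref{prop:gen} with $J=S$.

To check (C3), fix a type $D$ and put $K=K(D)$, $K'=K(D')$. The set $K$ is closed and matched with $K'$, and all types cutting it are contained in $D$. So $\Sigma=\Pc(f_k(W_K))$ by Proposition~\ref{prop:gen}. If $D$ does not cut $K$, there is a single piece, the same proposition gives $\Sigma_v=\Sigma$, and we are done.

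Otherwise we apply Lemma~\ref{lem:pieces} with $J=K$, so that $\Sigma=W'_{K'}$. A type cutting $K_v$ is contained in $K_v$ and properly contained in $D$. Hence Proposition~\ref{prop:gen} gives
\[\Sigma_v=x_{k,v}W'_{K'_v}x_{k,v}\inv.\]
The decomposition of $K'$ into $D'$-pieces provides the tree of groups $\Delta'$. Its edge sets $K'_{e'}$ are spherical. It remains to construct $\rho$.

Put $u_v=\varphi\inv(x_v)\inv\in\ol{W_K}$. Then $\varphi\inv(W'_{K'_v})\leqslant u_v\ol{W_{K_v}}u_v\inv$. Apply Theorem~\ref{thm:LGrel} with target $W_K$. We get homomorphisms $\gamma_k\colon W'_{K'}\to W_K$ converging to $\varphi\inv$, and elements $u_{k,v}\in W_K$ converging to $u_v$, such that
\[\beta_{k,v}=u_{k,v}\inv\gamma_k(\cdot)u_{k,v}\quad\text{maps }W'_{K'_v}\text{ into }W_{K_v}.\]
Let $\alpha_{k,v}=x_{k,v}\inv f_k(\cdot)x_{k,v}\colon W_{K_v}\to W'_{K'_v}$. The endomorphisms $\alpha_{k,v}\beta_{k,v}$ of $W'_{K'_v}$ converge to the identity. Homomorphisms from a finite group to a Coxeter group form finitely many conjugacy classes. So by Corollary~\ref{cor:conj}(iii), for large $k$ the restriction of $\alpha_{k,v}\beta_{k,v}$ to each edge group at $v$ is conjugate in $W'_{K'_v}$ to the inclusion.

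Fix such a $k$. Let $j_v\colon W'_{K'_v}\to G$ be conjugation by $x_{k,v}$ followed by the inclusion of $\Sigma_v$ in $G$. Let $\theta\colon W_K\to G$ be the homomorphism given by $f_k$ on each piece. On $W'_{K'_v}$, the map $\theta\gamma_k$ is conjugate to $\theta\beta_{k,v}=j_v\alpha_{k,v}\beta_{k,v}$.

Consequently, on the group of any edge $uv$ of $\Delta'$, both $j_u$ and $j_v$ are conjugate to $\theta\gamma_k$. As $\Delta'$ is a tree, suitable conjugates of the $j_v$ agree on all edge groups. They define the required homomorphism $\rho\colon\Sigma\to G$.
\end{proof}

\section{Proofs of the main results}
Theorem~\ref{thm:LG} is contained in Theorem~\ref{thm:LGrel}. The remaining statements follow from the criterion below.

\begin{thm}\label{thm:crit}
Let $W$ and $W'$ be Coxeter groups, with $W$ affine-free. They are profinitely isomorphic if and only if there are certificates from $W$ to $W'$ and from $W'$ to $W$.
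\end{thm}

\begin{proof}
If $\wh W\cong\wh{W'}$, then $W'$ is affine-free by Corollary~\ref{cor:aff}, and Proposition~\ref{prop:nec} gives both certificates. Conversely, if both exist, then each completion surjects onto the other by Proposition~\ref{prop:suff}. Finitely generated profinite groups are Hopfian, so the completions are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run two searches in parallel. The first looks for a finite group which is a quotient of exactly one of the two groups. The second looks for a pair of certificates. By Theorem~\ref{thm:crit}, exactly one of the searches terminates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
Suppose that $\wh{W'}\cong\wh W$, and let $b$ be the largest order of a finite subgroup of $W$. The group $W'$ is affine-free by Corollary~\ref{cor:aff}. By Theorem~\ref{thm:LG} and Corollary~\ref{cor:conj}(iii), there are $f\colon W\to W'$ and $g\colon W'\to W$ such that $fg$ is conjugate to the inclusion on every finite standard parabolic subgroup of $W'$. In particular these subgroups have order at most $b$.

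Distinct maximal spherical subsets of $S'$ generate non-conjugate maximal finite subgroups \cite[Thm.~1.9]{BMMN}. So $g$ cannot map two of them into conjugates of the same finite $W_J$. Hence $S'$ is covered by at most $2^{|S|}$ spherical sets, each of size at most $\log_2b$, and all finite entries of its matrix are at most $b$. This leaves a computable finite list of matrices, to which we apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
The group $W'$ is affine-free by Corollary~\ref{cor:aff}. As $S$ has no separation, the first statement is Proposition~\ref{prop:gen} with $J=S$. Taking $W'=W$, we see that $\Out(W)\to\Out(\wh W)$ is surjective. It is injective by Corollary~\ref{cor:conj}(ii).
\end{proof}

\end{document}
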